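\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\eqg}{=_{G}}
\newcommand{\la}[1]{|#1|_{A}}
\newcommand{\lgr}[1]{|#1|_{G}}
\newcommand{\ar}{\mathcal{A}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Dm}{D_{\mathrm{mean}}}
\newcommand{\Ds}{D_{\mathrm{smean}}}
\newcommand{\Dos}{D_{\mathrm{osmean}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}

\begin{document}

\title{The mean Dehn functions of abelian groups:\\ a proof by permuting letters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mean Dehn functions, proposed by M.~Gromov, measure the average area of the words representing the identity in a
finitely presented group. O.~Bogopolski and E.~Ventura proved that, for every finite presentation of an abelian group,
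the three versions $\Dos(n)$, $\Ds(n)$ and $\Dm(n)$ are $O(n(\ln n)^2)$. We give a short, self-contained proof, which
yields the better bound $O(n\ln n)$ for all three. It rests on the fact that a word representing the identity in an
abelian group still does so after its letters are permuted. No tail inequality and no estimate on the number of closed
paths is needed.
\end{abstract}

\section{Introduction}

Fix a finite presentation $G=\langle A\mid R\rangle$, with $A=\{a_1,\ldots,a_r\}$. Write $F$ for the free group on $A$
and $A^{\ast}$ for the free monoid on $A\cup A^{-1}$. Elements of $A^{\ast}$ are called \emph{words}, and need not be
reduced. A word $w$ has $\la{w}$ letters, while $\lgr{w}$ is the least number of letters in a word representing the same
element of $G$. We call $w$ \emph{closed} if $w\eqg 1$, and we write $\sharp S$ for the size of a set $S$.

The \emph{area} of a closed word $w$ is the least $m$ such that $w$ is, in $F$, a product of $m$ conjugates of relators
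and their inverses. Area is subadditive on products and invariant under conjugation. Put
$$
S(n)=\{w\in A^{\ast}\mid \la{w}=n\},\qquad S_G(n)=\{w\in S(n)\mid w\eqg 1\},
$$
and $B_G(n)=S_G(0)\cup\cdots\cup S_G(n)$. The \emph{Dehn function} $D(n)$ is the largest area of a word in $B_G(n)$.

M.~Gromov~\cite{G} proposed to replace this maximum by an average. In the notation of~\cite{BV}, the \emph{mean} and
\emph{spherical mean Dehn functions} of the presentation are
$$
\Dm(n)=\frac{1}{\sharp B_G(n)}\sum_{w\in B_G(n)}\area(w),\qquad
\Ds(n)=\frac{1}{\sharp S_G(n)}\sum_{w\in S_G(n)}\area(w),
$$
with $\Ds(n)=0$ when $S_G(n)$ is empty. A third version, $\Dos(n)$, averages over all of $S(n)$ after closing up each
word along a geodesic combing (see Section~\ref{s-combings}).

E.~G.~Kukina and V.~A.~Roman'kov~\cite{KR} showed that the mean Dehn function of a free abelian group, in its standard
presentation, is subquadratic. The main theorem of O.~Bogopolski and E.~Ventura~\cite[Theorem~1.1]{BV} states that
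$\Dm(n)$ and $\Ds(n)$ are $O(n(\ln n)^2)$ for every finite presentation of an abelian group. They prove the same for
$\Dos(n)$. Our purpose is to give a simple proof of these results, in the following stronger form.

\begin{thm}\label{main}
For every finite presentation of an abelian group there is a constant $C$ such that, for all $n\geqslant 2$,
$$
\Dm(n)\leqslant Cn\ln n\qquad\text{and}\qquad \Ds(n)\leqslant Cn\ln n.
$$
Moreover, $\Dos(n)\leqslant Cn\ln n$ for every geodesic combing.
\end{thm}

The argument has three parts. Section~\ref{s-combings} applies to any group, and reduces the problem to a bound on the
mean square distance between the endpoints of a subword. Section~\ref{s-permuting} proves that bound for abelian groups.
Section~\ref{s-abelian} deduces the theorem. An appendix comments on other ways of averaging. The only outside result
we use is the structure theorem for finitely generated abelian groups.

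\medskip

Let us compare this with the two closest proofs. Both fill a path with geodesic triangles by cutting it repeatedly in
half, and we take that construction from them. The difficulty is to control the sizes of the triangles, because the
letters of a random closed word are not independent.

Bogopolski and Ventura first treat all the words in $S(n)$. They use an exponential inequality of Kolmogorov to discard
the paths that end farther than a multiple of $\sqrt{n\ln n}$ from the origin; this threshold causes their second
logarithm. They then pass to closed words by means of upper and lower estimates for random walks on groups of
polynomial growth~\cite{VSC}, with a separate discussion of parity.

R.~Young~\cite{Y} independently obtained $O(n\ln n)$ for a differently weighted average, taken over \emph{lazy} words
(see the appendix). He bounds the mean area of each triangle by the moments of its sides, and
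Section~\ref{s-combings} is essentially his reduction. To estimate those moments, he uses the two-sided Gaussian bounds
of W.~Hebisch and L.~Saloff-Coste~\cite{HS}, together with volume growth and summation by parts. His method covers all
finitely generated nilpotent groups, which ours does not.

Here all of these random walk estimates are replaced by the single identity~(\ref{key}). It shows that distinct steps
of a random closed word have nonpositive mean inner product, so their dependence works in our favour. The computation
is classical: it gives the variance of a sample drawn without replacement, and it is standard for random polygons (see
L.~Zirbel and K.~C.~Millett~\cite[Lemma~2]{ZM}). Our contribution is to observe that it applies directly to $S_G(n)$,
for any presentation of an abelian group, and that it suffices. We have not seen it used for Dehn functions before.

\section{Combings and the halving recurrence}\label{s-combings}

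A \emph{geodesic combing} is a choice, for each $g\in G$, of a shortest word representing $g$. Fix one, and let
$\widetilde{w}$ be the word chosen for the element represented by $w$. As in~\cite{BV}, extend area to all words by
$\area(w)=\area(w\widetilde{w}^{-1})$. For closed words this changes nothing, since $\widetilde{w}$ is then empty. The
\emph{open spherical mean Dehn function} $\Dos(n)$ is the average of $\area(w)$ over $S(n)$.

\begin{lem}\label{triangle}
For all words $u$ and $v$,
$$
\area(uv)\leqslant \area(u)+\area(v)+D(2\lgr{u}+2\lgr{v}).
$$
\end{lem}

\begin{proof}
Put $w=uv$. In $F$ we have
$$
w\widetilde{w}^{-1}=(u\widetilde{u}^{-1})\cdot\widetilde{u}\,(v\widetilde{v}^{-1})\,\widetilde{u}^{-1}\cdot
(\widetilde{u}\,\widetilde{v}\,\widetilde{w}^{-1}).
$$
The first two factors have areas $\area(u)$ and $\area(v)$. The third is a closed word of length
$\lgr{u}+\lgr{v}+\lgr{uv}\leqslant 2\lgr{u}+2\lgr{v}$.
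\end{proof}

Let $n\geqslant 2$. Call a nonempty set $W\subseteq S(n)$ \emph{exchangeable} if permuting the letters of a word in $W$
always gives a word in $W$. Write $\E$ for the average over all $w=x_1\cdots x_n\in W$, where $x_i\in A\cup A^{-1}$.
Each permutation of the $n$ positions induces a bijection of $W$. Hence, for distinct positions $i_1,\ldots,i_m$ and any
real function $f$ of $m$ letters,
\begin{equation}\label{exch}
\E f(x_{i_1},\ldots,x_{i_m})=\E f(x_1,\ldots,x_m).
\end{equation}

\begin{ass}\label{assumption}
The set $W\subseteq S(n)$ is exchangeable, and $K,M\geqslant 0$ are constants such that
\begin{itemize}
\item[(i)] $\E\lgr{x_1\cdots x_m}^2\leqslant Mm$ for $1\leqslant m\leqslant n$;
\item[(ii)] $D(\ell)\leqslant K\ell^2$ for all integers $\ell\geqslant 0$.
\end{itemize}
\end{ass}

\begin{prop}\label{halving}
Under Assumption~\ref{assumption},
$$
\E\area(w)\leqslant \bigl(D(2)+16KM\bigr)\,n\log_2 n.
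$$
\end{prop}

\begin{proof}
Let $\ar(m)=\E\area(x_1\cdots x_m)$. Given $p,q\geqslant 1$ with $p+q\leqslant n$, apply Lemma~\ref{triangle} to
$u=x_1\cdots x_p$ and $v=x_{p+1}\cdots x_{p+q}$. By~(ii), the last term in the lemma is at most
$8K(\lgr{u}^2+\lgr{v}^2)$. Averaging, and using~(\ref{exch}) and~(i), we get
\begin{equation}\label{rec}
\ar(p+q)\leqslant \ar(p)+\ar(q)+8KM(p+q).
\end{equation}
It follows by induction on $k\geqslant 0$ that
$$
\ar(m)\leqslant \bigl(D(2)+8KMk\bigr)\,m\qquad\text{for }1\leqslant m\leqslant\min\{n,2^k\}.
$$
Indeed, $\ar(1)\leqslant D(2)$, and for $m\geqslant 2$ we apply~(\ref{rec}) with $p+q=m$ and
$1\leqslant p,q\leqslant 2^{k-1}$. Now take $m=n$ and the least $k$ with $2^k\geqslant n$. Since
$\log_2 n\geqslant 1$ and $k\leqslant 2\log_2 n$, the result follows.
\end{proof}

\section{Permuting letters in abelian groups}\label{s-permuting}

From now on $G$ is abelian. The order of the letters in a word then has no effect on its value in $G$, so $S_G(n)$ is
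exchangeable whenever it is nonempty. Of course $S(n)$ is exchangeable too. We verify Assumption~\ref{assumption}(i) for
both sets at once.

\begin{prop}\label{moment}
There is a constant $M$, depending only on the presentation of the abelian group $G$, with the following property. If
$n\geqslant 2$, and $W$ is either $S(n)$ or an exchangeable subset of $S_G(n)$, then
$$
\E\lgr{x_1\cdots x_m}^2\leqslant Mm\qquad\text{for }1\leqslant m\leqslant n.
$$
\end{prop}

\begin{proof}
Write $G=\mathbb{Z}^d\times H$, with $d\geqslant 0$ and $H$ finite. Let $\pi\colon G\to\mathbb{Z}^d$ be the projection,
let $\|\cdot\|$ be the Euclidean norm, and put $\mu=\max_{a\in A}\|\pi(a)\|^2$. Set
$$
y_i=\pi(x_i),\qquad \alpha=\E\|y_1\|^2,\qquad \beta=\E\langle y_1,y_2\rangle,
$$
so that $0\leqslant\alpha\leqslant\mu$. Expanding the square and using~(\ref{exch}) gives, for
$1\leqslant m\leqslant n$,
\begin{equation}\label{key}
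\E\|y_1+\cdots+y_m\|^2=m\alpha+m(m-1)\beta.
\end{equation}
If $W\subseteq S_G(n)$, the left side vanishes for $m=n$, so $\beta=-\alpha/(n-1)\leqslant 0$. If $W=S(n)$, inverting
the first letter is a bijection of $W$ that changes the sign of $\langle y_1,y_2\rangle$, so $\beta=0$. In both
cases~(\ref{key}) yields
$$
\E\|\pi(x_1\cdots x_m)\|^2\leqslant \mu m.
$$

To return to the word metric, let $\lambda$ be the largest $G$-length among the elements of $H$ and the standard basis
vectors of $\mathbb{Z}^d$. If $\pi(g)=(z_1,\ldots,z_d)$, then $\lgr{g}\leqslant\lambda(1+|z_1|+\cdots+|z_d|)$. By the
Cauchy--Schwarz inequality,
$$
\lgr{g}^2\leqslant \lambda^2(d+1)\bigl(1+\|\pi(g)\|^2\bigr).
$$
So we may take $M=\lambda^2(d+1)(1+\mu)$.
\end{proof}

\section{The three mean Dehn functions of an abelian group}\label{s-abelian}

Assumption~\ref{assumption}(ii) is the familiar quadratic isoperimetric inequality for abelian groups, on which the
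earlier proofs also rely. We include the standard argument.

\begin{lem}\label{quadratic}
For every finite presentation of an abelian group, there is a constant $K$ such that $D(\ell)\leqslant K\ell^2$ for all
$\ell\geqslant 0$.
\end{lem}

\begin{proof}
Let $\sigma(u)\in\mathbb{Z}^r$ be the vector of exponent sums of a word $u$. Interchanging two adjacent letters of a
closed word multiplies it, in $F$, by a conjugate of a commutator of two letters. This changes its area by at most
$D(4)$. If $\sigma(u)=0$, then at most $\la{u}^2$ such interchanges sort the letters of $u$ by generator, and the sorted
word is trivial in $F$. Hence $\area(u)\leqslant D(4)\la{u}^2$ whenever $\sigma(u)=0$.

The vectors $\sigma(w)$ with $w$ closed form a subgroup of $\mathbb{Z}^r$. Fix closed words $b_1,\ldots,b_s$ whose
images form a basis of it. For $w\in B_G(\ell)$, write $\sigma(w)=\sum_j k_j\sigma(b_j)$. Each $k_j$ is a fixed linear
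function of $\sigma(w)$, so $|k_j|=O(\ell)$. Thus $v=b_1^{k_1}\cdots b_s^{k_s}$ has length and area $O(\ell)$, and
$\sigma(wv^{-1})=0$. Therefore
$$
\area(w)\leqslant\area(wv^{-1})+\area(v)=O(\ell^2).
$$
Since $D(0)=0$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $M$ from Proposition~\ref{moment} and $K$ from Lemma~\ref{quadratic}, and put $C=(D(2)+16KM)/\ln 2$. This constant
depends neither on $n$ nor on the combing. Let $n\geqslant 2$. Proposition~\ref{halving} with $W=S(n)$ gives
$\Dos(n)\leqslant Cn\ln n$. With $W=S_G(n)$ it gives $\Ds(n)\leqslant Cn\ln n$, unless $S_G(n)$ is empty, in which case
$\Ds(n)=0$.

Finally, $\Dm(n)$ is the weighted average of the numbers $\Ds(m)$, $0\leqslant m\leqslant n$, with weights
$\sharp S_G(m)$. Those with $m\geqslant 2$ are at most $Cm\ln m$, and the other two are at most $D(2)$. All are
therefore at most $Cn\ln n$, and so is $\Dm(n)$.
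\end{proof}

\section*{Appendix}

The proof gives more than Theorem~\ref{main}. Take any closed word of length $n\geqslant 2$ in an abelian group, and
let $W$ be the set of its rearrangements. Propositions~\ref{halving} and~\ref{moment} apply to $W$. So \emph{the
rearrangements of each individual closed word have mean area at most $Cn\ln n$}. This explains why we never had to count
closed words.

Young's average~\cite{Y} is taken over closed lazy words of length $n$, that is, closed words in which an extra letter
representing the identity is allowed. Each word in $S_G(m)$ comes from exactly $\binom nm$ of these by deleting the
extra letters. His function is therefore the weighted average of $\Ds(m)$, $0\leqslant m\leqslant n$, with weights
$\binom nm\sharp S_G(m)$. The last paragraph of the proof above bounds it by $Cn\ln n$, which recovers his bound for
abelian groups. It was suggested in~\cite{BV} that this weighting might account for the gap between $n\ln n$ and
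$n(\ln n)^2$. Theorem~\ref{main} shows that the smaller bound holds without it.

Two further questions lie outside the theorem, and we do not settle them. One is the average over freely reduced closed
words, raised in the appendix of~\cite{BV}; that set is not exchangeable in general. The other is whether $n\ln n$ is
the true order of growth in rank at least two. For lower bounds, which come from an $n\ln\ln n$ estimate for the total
winding number of a planar random walk, see B.~Schapira and R.~Young~\cite{SY}.

\end{document}
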